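\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\AU{\mathcal U}
\def\FF{\mathcal F}
\def\dx{\,dx}
\def\dy{\,dy}
\def\wto{\rightharpoonup}
\def\MM{\mathbb M^{m\times d}}

\title{A direct proof of the closure theorem for $\Gamma$-convergence\\
with an application to non-periodic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the closure theorem of Braides, Dal Maso and Le Bris for integral functionals of $p$-growth, including the almost-everywhere convergence of the limit integrands. All conclusions follow from one comparison inequality, obtained by a Lipschitz truncation at a level chosen by averaging. The deepest result used is the Hardy--Littlewood maximal theorem. No use is made of Meyers estimates, of decomposition lemmas, of $\Gamma$-compactness and integral representation, or of the description of $\Gamma$-limits by minimum problems.
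\end{abstract}

\section{Introduction}

This note concerns perturbations of integrands that have no effect on $\Gamma$-limits. A model is the pair of energies
\[
\int_D a\Big(\frac x\e\Big)|\nabla u|^2\dx,\qquad \int_D b\Big(\frac x\e\Big)|\nabla u|^2\dx,
\]
with $D\subset\R^d$ and with coefficients lying between two positive constants. If the average of $|a-b|$ on $B_R$ tends to $0$ as $R\to+\infty$, and one of the energies can be homogenized, then so can the other, with the same limit.

Braides, Dal Maso and Le Bris \cite{BDL} derive this fact, and its nonlinear and stochastic versions, from a closure theorem. They consider integrands $f_k$ and $g^j_k$ of $p$-growth such that
\begin{equation}\label{intro-1}
\lim_{j\to+\infty}\limsup_{\rho\to0}\limsup_{k\to+\infty}\frac1{\rho^d}\int_{B_\rho(x)}\sup_{|\xi|\le t}|f_k(y,\xi)-g^j_k(y,\xi)|\dy=0
\end{equation}
for almost every $x$ and every $t>0$. Their theorem says that if the functionals associated with $g^j_k$ have, for each $j$, a $\Gamma$-limit with integrand $g^j_\infty$, then $g^j_\infty$ converges almost everywhere to some $g_\infty$, and
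\[
\Gamma\hbox{-}\lim_{k\to+\infty}\int_U f_k(x,\nabla u)\dx=\int_U g_\infty(x,\nabla u)\dx
\]
on every bounded open set $U\subset D$. We reprove this result, with the same hypotheses and conclusions, as Theorem \ref{main}.

\smallskip
The difficulty is that \eqref{intro-1} only compares the integrands on bounded sets of matrices, whereas a recovery sequence may have unbounded gradients. We deal with this by an inequality valid for any two sequences of integrands $f_k,g_k$ of $p$-growth (Proposition \ref{compare}). Given $u_k\wto u$ and $t>1$, we construct $v_k\wto u$ such that
\[
\int_U f_k(x,\nabla v_k)\dx\le\Big(1+\frac K{\log t}\Big)\int_U g_k(x,\nabla u_k)\dx+\int_U\sup_{|\xi|\le t}|f_k-g_k|\dx+R_t(u,U)+o(1)
\]
as $k\to+\infty$. The remainder $R_t(u,U)$ is the integral on $U$ of an explicit function of $\nabla u$, and it vanishes as $t\to+\infty$. The constant $K$ does not depend on $U$. We can therefore use the inequality on shrinking balls, where it gives the convergence of $g^j_\infty$. On a fixed set $U$ it gives both the lower bound and the recovery sequence, according to the order in which the two integrands are taken.

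Section \ref{earlier} discusses the earlier proofs and the origin of our tools. The proof is contained in Sections \ref{pre} and \ref{closure}. Section \ref{hom} recalls how the model case follows.

\section{Comparison with earlier approaches}\label{earlier}

A closure theorem for homogenizable integrands was proved by Braides \cite{B}; see also \cite[Chapter 17]{BDF}. For general sequences of integrands we know of two arguments.

The proof of \cite[Theorem 4.1]{BDL} compares Dirichlet problems on small balls. It rests on

\smallskip
(1) the compactness and integral-representation theorem for $\Gamma$-limits \cite{DM,BDF}, which provides a limit integrand for a subsequence of $f_k$;

\smallskip
(2) the theorem of Dal Maso and Modica \cite{DMM}, which recovers a limit integrand from minimum values;

\smallskip
(3) a higher-integrability estimate of Meyers--Elcrat type \cite{ME}, up to the boundary, which controls the large gradients of minimizers.

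\smallskip
An earlier and closely related result is due to Jesenko and Schmidt \cite[Theorems 2.2 and 2.4]{JS}. They assume an integrated form of \eqref{intro-1}, namely \eqref{global} below. Their proof combines (1) with the decomposition lemma of Fonseca, M\"uller and Pedregal \cite{FMP}, applied along diagonal subsequences. It yields the weak$^*$ convergence of $g^j_\infty(\cdot,\xi)$. Almost-everywhere convergence can fail under their hypothesis: take $f_k=|\xi|^p$ and $g^j_k=(1+1_{E_j}(x))|\xi|^p$, where $1_{E_j}\to0$ in measure but not almost everywhere. In a remark on growth conditions they also observe that the decomposition lemma can be combined with a truncation to obtain competitors with bounded gradients.

We share with \cite{JS} the plan of modifying a sequence on a small set and then changing the integrand. Our tools for the modification are classical. Truncation on a sublevel set of the maximal function goes back to Liu \cite{Liu} and to Acerbi and Fusco \cite{AF,AF2}, and the extension formula is McShane's \cite{McS}. Selecting the truncation level from a long range by a pigeonhole argument, and truncating weakly null sequences so that they become uniformly null, are also known devices; see Diening, M\'alek and Steinhauer \cite{DMS}.

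Our contribution is the comparison inequality and the observation that it suffices for the whole theorem. It replaces (1), (2), (3) and the decomposition lemma, and we prove the truncation statement that it needs. The error is logarithmic in $t$, where (3) would give a power, but this plays no role in the result.

\section{Notation and preliminaries}\label{pre}

We work in the setting of \cite{BDL}. Fix integers $d,m\ge1$, an exponent $p>1$, constants $0<\alpha\le\beta$, and an open set $D\subset\R^d$. We write $\AU$ for the family of bounded open subsets of $D$. No regularity is required of any of these sets. The space $\MM$ of $m\times d$ matrices carries the Euclidean norm. The letter $C$ denotes constants depending only on $d,m,p,\alpha,\beta$.

The class $\FF$ consists of the Borel functions $f\colon D\times\MM\to[0,+\infty)$ such that, for almost every $x$, the function $f(x,\cdot)$ is quasiconvex and
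\begin{equation}\label{growth}
\alpha|\xi|^p\le f(x,\xi)\le\beta(1+|\xi|^p)\qquad\hbox{for all }\xi\in\MM.
\end{equation}
For such $x$ we have the standard estimate (see \cite{Dac})
\begin{equation}\label{lip}
|f(x,\xi)-f(x,\xi')|\le C(1+|\xi|^{p-1}+|\xi'|^{p-1})|\xi-\xi'|.
\end{equation}
Functionals are denoted by the capital letter of their integrand, so that
\[
F(u,U)=\int_U f(x,\nabla u)\dx\qquad\hbox{for }u\in W^{1,p}(D;\R^m),\ U\in\AU.
\]
For $f,g\in\FF$ and $t>0$ we set
\[
\Delta_t(f,g)(x)=\sup_{|\xi|\le t}|f(x,\xi)-g(x,\xi)|.
\]
This function is measurable by continuity in $\xi$, and it is at most $\beta(1+t^p)$ almost everywhere.

The symbol $\wto$ denotes weak convergence in $W^{1,p}(D;\R^m)$. The sequence $F_k(\cdot,U)$ {\em $\Gamma$-converges} to $F(\cdot,U)$ if, for every $u$, we have $F(u,U)\le\liminf_kF_k(u_k,U)$ whenever $u_k\wto u$, and there is a {\em recovery sequence} $u_k\wto u$ with $\limsup_kF_k(u_k,U)\le F(u,U)$.

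We use freely Lebesgue's differentiation theorem, Rellich's theorem on balls, and the fact that the gradients of two Sobolev functions agree almost everywhere on the set where the functions agree. We also need the following result \cite[Chapter I, Theorem 1]{Stein}.

\begin{theorem}[Hardy--Littlewood maximal theorem]\label{HL}
For a non-negative $h\in L^p(\R^d)$ let $Mh(x)=\sup_{r>0}\frac1{|B_r|}\int_{B_r(x)}h\dy$. Then $h\le Mh$ almost everywhere, and
\[
p\int_0^{+\infty}\lambda^p\,|\{Mh>\lambda\}|\,\frac{d\lambda}\lambda=\int_{\R^d}(Mh)^p\dx\le C\int_{\R^d}h^p\dx.
\]
\end{theorem}

In the following form of the truncation lemma the distance from the boundary serves as an obstacle. This makes cut-off and extension arguments near $\partial U$ unnecessary.

\begin{lemma}[Lipschitz truncation]\label{trunc}
Let $U\in\AU$ and $\delta(x)={\rm dist}(x,\R^d\setminus U)$. Let $w\in W^{1,p}(U;\R^m)$, let $h\in L^p(\R^d)$ be non-negative with $|\nabla w|\le h$ almost everywhere in $U$, and let $0<\e\le\lambda$. Then there is a $C\lambda$-Lipschitz function $z\colon\R^d\to\R^m$ such that $|z|\le C\e\delta$ on $\R^d$ and $\nabla z=\nabla w$ almost everywhere in
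\[
A=\{x\in U: Mh(x)\le\lambda,\ |w(x)|\le\e\delta(x)\}.
\]
\end{lemma}

\begin{proof}
Arguing on each component, we may suppose that $m=1$. We discard from $A$ the null set of points that are not Lebesgue points of $w$. If nothing is left, we take $z=0$. Otherwise, we claim that $w$ is $L$-Lipschitz on $A$, with $L=(2^d+3)\lambda$.

Let $x,y\in A$ and $r=|x-y|>0$. If $\delta(x)\le2r$, then $\delta(y)\le3r$, and so
\[
|w(x)-w(y)|\le5\e r\le Lr.
\]
Suppose now that $\delta(x)>2r$. For $0<s<\delta(a)$ let $\overline w(a,s)=\frac1{|B_1|}\int_{B_1}w(a+s\zeta)\,d\zeta$ be the average of $w$ on $B_s(a)$. Differentiation under the integral sign, justified by mollifying $w$, shows that $\overline w$ is of class $C^1$ and that $|\partial_s\overline w|$ and $|\nabla_a\overline w|$ are bounded by the average of $h$ on $B_s(a)$. This average is at most $\lambda$ if $a\in\{x,y\}$. It is at most $2^d\lambda$ if $s=r$ and $a$ lies on the segment $[x,y]$, because then $B_r(a)\subset B_{2r}(x)$. Hence
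\begin{align*}
|w(x)-w(y)|&\le|w(x)-\overline w(x,r)|+|\overline w(x,r)-\overline w(y,r)|+|\overline w(y,r)-w(y)|\\
&\le(1+2^d+1)\lambda r\le Lr,
\end{align*}
and the claim follows.

The function $\widetilde w(x)=\inf_{y\in A}(w(y)+L|x-y|)$ is thus $L$-Lipschitz on $\R^d$ and equals $w$ on $A$. The same is true of $z=\max\{-\e\delta,\min\{\e\delta,\widetilde w\}\}$, which also satisfies $|z|\le\e\delta$.
\end{proof}

\section{The closure theorem for $\Gamma$-convergence}\label{closure}

The following statement is \cite[Theorem 4.1]{BDL}.

\begin{theorem}\label{main}
Let $f_k,g^j_k\in\FF$, and suppose that for almost every $x\in D$
\begin{equation}\label{hyp}
\lim_{j\to+\infty}\limsup_{\rho\to0}\limsup_{k\to+\infty}\frac1{\rho^d}\int_{B_\rho(x)}\Delta_t(f_k,g^j_k)\dy=0\qquad\hbox{for all }t>0.
\end{equation}
Suppose also that for every $j$ there is $g^j_\infty\in\FF$ such that $G^j_k(\cdot,U)$ $\Gamma$-converges to $G^j_\infty(\cdot,U)$ as $k\to+\infty$ for all $U\in\AU$. Then there is $g_\infty\in\FF$ such that

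\smallskip
{\rm(a)} $g^j_\infty(x,\xi)\to g_\infty(x,\xi)$ as $j\to+\infty$, for almost every $x\in D$ and all $\xi\in\MM$;

\smallskip
{\rm(b)} $F_k(\cdot,U)$ $\Gamma$-converges to $G_\infty(\cdot,U)$ for all $U\in\AU$.
\end{theorem}

We first establish the inequality announced in the Introduction.

\begin{proposition}[Comparison inequality]\label{compare}
There is a constant $K=K(d,m,p,\alpha,\beta)$ with the following property. Let $f_k,g_k\in\FF$, $U\in\AU$, $t>1$, and $u_k\wto u$. Then there are $v_k\wto u$ such that $v_k=u$ outside $U$, $v_k-u\to0$ uniformly, and, as $k\to+\infty$,
\begin{equation}\label{comp}
F_k(v_k,U)\le\Big(1+\frac K{\log t}\Big)G_k(u_k,U)+\int_U\Delta_t(f_k,g_k)\dx+R_t(u,U)+o(1),
\end{equation}
where
\[
R_t(u,U)=\frac K{\log t}\int_U|\nabla u|^p\dx+K\int_{U\cap\{|\nabla u|>\sqrt t\}}|\nabla u|^p\dx.
\]
\end{proposition}

\begin{proof}
Let $w_k=u_k-u$, and let $h_k=|\nabla u_k|+|\nabla u|$ in $U$ and $h_k=0$ elsewhere. The interval $[\sqrt t,t]$ has mass $\frac12\log t$ for the measure $d\lambda/\lambda$. By Theorem \ref{HL} and \eqref{growth}, it therefore contains a number $\lambda_k$ such that
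\begin{equation}\label{level}
\lambda_k^p\,|\{Mh_k>\lambda_k\}|\le\frac C{\log t}\int_Uh_k^p\dx\le\frac C{\log t}\Big(G_k(u_k,U)+\int_U|\nabla u|^p\dx\Big).
\end{equation}
Let $\delta$ be as in Lemma \ref{trunc}. By Rellich's theorem $w_k/\delta\to0$ in $L^p_{\rm loc}(U;\R^m)$, and hence in measure on the bounded set $U$. So, if $\e_k\in(0,1]$ tends to $0$ slowly enough, the sets $N_k=\{x\in U:|w_k|>\e_k\delta\}$ satisfy $|N_k|\to0$.

Apply Lemma \ref{trunc} to $w_k,h_k,\e_k,\lambda_k$, call $z_k$ the resulting function, and set $v_k=u+z_k$. The functions $z_k$ are $Ct$-Lipschitz, vanish outside $U$, and tend to $0$ uniformly. In particular $v_k\wto u$.

Almost everywhere in $A_k=U\setminus(\{Mh_k>\lambda_k\}\cup N_k)$ we have $\nabla v_k=\nabla u_k$ and $|\nabla u_k|\le Mh_k\le t$, so that
\[
f_k(x,\nabla v_k)\le g_k(x,\nabla u_k)+\Delta_t(f_k,g_k)(x).
\]
Almost everywhere in $U\setminus A_k$, since $|\nabla z_k|\le C\lambda_k$ and $\lambda_k\ge\sqrt t>1$, \eqref{growth} gives
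\[
f_k(x,\nabla v_k)\le C\lambda_k^p+C|\nabla u|^p\,1_{\{|\nabla u|>\sqrt t\}}.
\]
We integrate these two inequalities and add them. Since $g_k\ge0$ and
\[
\lambda_k^p\,|U\setminus A_k|\le\lambda_k^p\,|\{Mh_k>\lambda_k\}|+t^p|N_k|,
\]
estimate \eqref{level} yields \eqref{comp}, with $o(1)=Ct^p|N_k|$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
We set
\[
\sigma^j_t(U)=\limsup_{k\to+\infty}\int_U\Delta_t(f_k,g^j_k)\dx,\qquad
\theta^j_t(x)=\limsup_{\rho\to0}\frac{\sigma^j_t(B_\rho(x))}{|B_\rho|},
\]
so that \eqref{hyp} reads $\lim_j\theta^j_t(x)=0$ for all $t>0$.

\smallskip
{\em Step 1: convergence of the integrands.}
Outside a Borel null set, every $x\in D$ has the following properties: \eqref{hyp} holds at $x$; each $g^j_\infty(x,\cdot)$ is quasiconvex and satisfies \eqref{growth}; and $x$ is a Lebesgue point of $g^j_\infty(\cdot,\xi)$ for all $j$ and all rational matrices $\xi$. Fix such an $x$, a rational $\xi$, and $t>1+|\xi|^2$. Take $u\in C^\infty_c(D;\R^m)$ with $\nabla u=\xi$ near $x$, and let $U=B_\rho(x)$ with $\rho$ small.

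Given $i$ and $j$, we apply Proposition \ref{compare} to the pair $(g^i_k,g^j_k)$ and to a recovery sequence for $G^j_\infty(u,U)$. Since $G^i_\infty(u,U)\le\liminf_kG^i_k(v_k,U)$ and $\Delta_t(g^i_k,g^j_k)\le\Delta_t(f_k,g^i_k)+\Delta_t(f_k,g^j_k)$, we obtain
\[
G^i_\infty(u,U)\le\Big(1+\frac K{\log t}\Big)G^j_\infty(u,U)+\sigma^i_t(U)+\sigma^j_t(U)+\frac{K|\xi|^p}{\log t}|U|.
\]
Dividing by $|U|$ and letting $\rho\to0$ gives
\[
g^i_\infty(x,\xi)\le\Big(1+\frac K{\log t}\Big)g^j_\infty(x,\xi)+\theta^i_t(x)+\theta^j_t(x)+\frac{K|\xi|^p}{\log t}.
\]
We take the upper limit in $i$, then the lower limit in $j$, and finally let $t\to+\infty$. The result is $\limsup_ig^i_\infty(x,\xi)\le\liminf_jg^j_\infty(x,\xi)$. Thus $g_\infty(x,\xi)=\lim_jg^j_\infty(x,\xi)$ exists for rational $\xi$, and by \eqref{lip} for all $\xi$. On the excluded null set we put $g_\infty(x,\xi)=\alpha|\xi|^p$. The bounds \eqref{growth} pass to the limit, and so does the quasiconvexity inequality, by dominated convergence. Hence $g_\infty\in\FF$ and (a) holds.

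\smallskip
From now on $U\in\AU$ and $u\in W^{1,p}(D;\R^m)$ are arbitrary. By dominated convergence,
\begin{equation}\label{dom}
\lim_{j\to+\infty}G^j_\infty(u,U)=G_\infty(u,U),\qquad\lim_{t\to+\infty}R_t(u,U)=0.
\end{equation}

{\em Step 2: integration of the hypothesis.} We show that
\begin{equation}\label{global}
\lim_{j\to+\infty}\sigma^j_t(U)=0\qquad\hbox{for all }t>0.
\end{equation}
Fix $t$. For each $j$ choose a subsequence in $k$ along which the upper limit defining $\sigma^j_t(U)$ is attained and $\Delta_t(f_k,g^j_k)$ has a weak$^*$ limit $\omega^j$ in $L^\infty(U)$. Then $\int_U\omega^j\dx=\sigma^j_t(U)$, and $\int_B\omega^j\dx\le\sigma^j_t(B)$ for every ball $B\subset U$. By Lebesgue's theorem $0\le\omega^j\le\theta^j_t$ almost everywhere in $U$, so $\omega^j\to0$ almost everywhere. As $\omega^j\le\beta(1+t^p)$, dominated convergence gives \eqref{global}.

\smallskip
{\em Step 3: lower bound.} Let $u_k\wto u$. Proposition \ref{compare}, applied to the pair $(g^j_k,f_k)$, gives
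\[
G^j_\infty(u,U)\le\liminf_{k\to+\infty}G^j_k(v_k,U)\le\Big(1+\frac K{\log t}\Big)\liminf_{k\to+\infty}F_k(u_k,U)+\sigma^j_t(U)+R_t(u,U).
\]
We let $j\to+\infty$ and then $t\to+\infty$. By \eqref{dom} and \eqref{global}, $G_\infty(u,U)\le\liminf_kF_k(u_k,U)$.

\smallskip
{\em Step 4: recovery sequence.} Given $n\in\N$, by \eqref{dom} and \eqref{global} we can choose first $t$ and then $j$ so that
\[
\Big(1+\frac K{\log t}\Big)G^j_\infty(u,U)+\sigma^j_t(U)+R_t(u,U)<G_\infty(u,U)+\frac1n.
\]
Apply Proposition \ref{compare} to the pair $(f_k,g^j_k)$ and to a recovery sequence for $G^j_\infty(u,U)$. We find functions $v^n_k$, equal to $u$ outside $U$, and an index $k_n$ such that
\[
\|v^n_k-u\|_{L^\infty}\le\frac1n,\qquad F_k(v^n_k,U)\le G_\infty(u,U)+\frac1n\qquad\hbox{for all }k\ge k_n.
\]
We may take $k_n$ strictly increasing. Set $v_k=v^n_k$ for $k_n\le k<k_{n+1}$, and $v_k=u$ for $k<k_1$. Then $\limsup_kF_k(v_k,U)\le G_\infty(u,U)$ and $v_k\to u$ in $L^p(D;\R^m)$. The gradients $\nabla v_k$ are bounded in $L^p(U;\MM)$ by \eqref{growth}, and they equal $\nabla u$ almost everywhere in $D\setminus U$. Hence $v_k\wto u$, and (b) is proved.
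\end{proof}

When $g^j_k$ does not depend on $j$ we recover the stability criterion of \cite[Corollary 4.2]{BDL}.

\begin{corollary}
Let $f_k,g_k,g_\infty\in\FF$, and suppose that for almost every $x\in D$
\[
\lim_{\rho\to0}\limsup_{k\to+\infty}\frac1{\rho^d}\int_{B_\rho(x)}\Delta_t(f_k,g_k)\dy=0\qquad\hbox{for all }t>0.
\]
If $G_k(\cdot,U)$ $\Gamma$-converges to $G_\infty(\cdot,U)$ for all $U\in\AU$, then so does $F_k(\cdot,U)$.
\end{corollary}

\begin{remark}\rm
The proof of Proposition \ref{compare} uses the convergence of $u_k$ only through its convergence in $L^p_{\rm loc}(U;\R^m)$, and the functions $v_k$ converge in $L^p(D;\R^m)$. Theorem \ref{main} therefore holds, with the same proof, if the $\Gamma$-limits on $W^{1,p}(D;\R^m)$ are taken with respect to $L^p$ or $L^p_{\rm loc}$ convergence. Moreover, the quasiconvexity of $f_k$ and $g^j_k$ has been used only to ensure their continuity in $\xi$.
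\end{remark}

\section{Homogenization problems}\label{hom}

Let $D=\R^d$. An integrand $f\in\FF$ is {\em homogenizable} if there is $f_{\rm hom}\in\FF$, independent of $x$, such that the functionals with integrands $f(x/\e_k,\xi)$ $\Gamma$-converge to $F_{\rm hom}(\cdot,U)$ for all $U\in\AU$ and all sequences $\e_k\to0^+$. As in \cite[Section 5]{BDL}, Theorem \ref{main} implies the following result of \cite{B}.

\begin{theorem}[Closure of the class of homogenizable integrands]
Let $f\in\FF$, and let $g^j\in\FF$ be homogenizable integrands such that
\[
\lim_{j\to+\infty}\limsup_{R\to+\infty}\frac1{R^d}\int_{B_R}\Delta_t(f,g^j)\dy=0\qquad\hbox{for all }t>0.
\]
Then $f$ is homogenizable, and $f_{\rm hom}(\xi)=\lim_jg^j_{\rm hom}(\xi)$ for all $\xi\in\MM$.
\end{theorem}

\begin{proof}
We argue from the steps of the proof of Theorem \ref{main}, so that no limit in $\rho$ is needed. Fix $\e_k\to0^+$, and set $f_k(x,\xi)=f(x/\e_k,\xi)$ and $g^j_k(x,\xi)=g^j(x/\e_k,\xi)$. If $U\subset B_r$, a change of variables gives
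\[
\sigma^j_t(U)\le r^d\limsup_{R\to+\infty}\frac1{R^d}\int_{B_R}\Delta_t(f,g^j)\dy,
\]
so \eqref{global} holds. Since $g^j_\infty=g^j_{\rm hom}$ does not depend on $x$, Step 1 can be carried out on the fixed ball $U=B_1$, with $\nabla u=\xi$ on $B_1$ and with $\sigma^j_t(B_1)/|B_1|$ in place of $\theta^j_t(x)$. Thus $g^j_{\rm hom}$ converges pointwise to some $g_\infty\in\FF$, which depends neither on $x$ nor on $\e_k$. Steps 3 and 4 then apply without change.
\end{proof}

The model case of the Introduction corresponds to $p=2$, $f(y,\xi)=a(y)|\xi|^2$, and $g^j(y,\xi)=b(y)|\xi|^2$ for all $j$.

\end{document}
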